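\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\bm u}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\PP}{\mathbb P_\sigma}
\newcommand{\TT}{\mathsf T}

\begin{document}
\title{The Cahn--Hilliard--Darcy--Forchheimer system with surfactant:\\ Eventual regularity, convergence and non-convergence\\ of global weak solutions}
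\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the long-time behavior of a Darcy--Forchheimer flow coupled with two Cahn--Hilliard equations, for a phase-field variable $\phi$ and a surfactant concentration $\psi$, in two or three dimensions. The potentials are singular, the mobilities and drag coefficients are merely continuous, and a reaction term changes the mass of $\phi$. First, we prove that every global weak solution is strictly separated from the pure states and bounded in $W^{2,4}$ at all large times, and that its velocity tends to zero. This needs no extra hypothesis on the reaction and no uniqueness principle. Next, for analytic potentials, we prove convergence to a single equilibrium in $W^{2,4}$, with a rate, whenever the distance of the mass from its limit is integrable in time. These results strengthen a theorem of Grasselli, Ouyang, Poiatti and Wu (arXiv:2603.22172). Finally, we show that unconditional convergence is false: for logarithmic potentials and a polynomial coupling, we construct a solution whose $\omega$-limit set is a circle of equilibria.
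\end{abstract}

\section{Introduction}

Surfactants lower the tension of fluid interfaces and are therefore used to control two-phase flows through porous media. Diffuse-interface models describe such flows by coupling a law for the seepage velocity with equations of Cahn--Hilliard type. A basic question is whether every evolution settles down to one stationary configuration. Energy dissipation alone does not decide this, since stationary states may form continua.

We consider the model introduced in \cite{GOPW}. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain. The velocity $\bu$, the pressure $\pi$, the phase-field variable $\phi\in[-1,1]$ and the surfactant concentration $\psi\in[0,1]$ satisfy
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\alpha\partial_t\bu+\nu(\phi,\psi)\bu+\eta(\phi,\psi)|\bu|^{r-2}\bu+\nabla\pi=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \operatorname{div}\bu=0,\\
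&\partial_t\phi+\bu\cdot\nabla\phi+\sigma_1(\phi)(\overline\phi-c)=\operatorname{div}(m_\phi(\phi)\nabla\mu_\phi),\\
&\mu_\phi=-\Delta\phi+\sigma_2\mathcal N(\phi-\overline\phi)+F_\phi'(\phi)+\partial_\phi G(\phi,\psi),\\
&\partial_t\psi+\bu\cdot\nabla\psi=\operatorname{div}(m_\psi(\psi)\nabla\mu_\psi),\\
&\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi)
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,\infty)$, with the boundary conditions
\begin{equation}\label{bc}
\bu\cdot\mathbf n=\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu_\phi=\partial_{\mathbf n}\psi=\partial_{\mathbf n}\mu_\psi=0 .
\end{equation}
Here $\overline\phi$ is the spatial mean of $\phi$ and $\mathcal N$ is the inverse of the Neumann operator $-\Delta$. We write $w=(\phi,\psi)$ and $\mu=(\mu_\phi,\mu_\psi)$. The total energy is $E_{\rm tot}=\frac\alpha2\int_\Omega|\bu|^2\dd x+E(w)$, where
\[
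E(w)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2+\frac{\sigma_2}2|\nabla\mathcal N(\phi-\overline\phi)|^2+F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)\Big)\dd x .
\]

For singular potentials, the classical route to convergence is due to Abels and Wilke \cite{AW}. One shows that the solution regularizes and separates from the pure states, and then applies the \L ojasiewicz--Simon inequality \cite{Si}. This has been carried out for coupled Cahn--Hilliard equations with constant mobilities \cite{O} and, in two dimensions, for $C^2$ mobilities \cite{CGGG}. Strong solutions of Darcy-type systems are studied in \cite{GGW,G}. For \eqref{sys} with $\alpha=0$ and constant $\sigma_1$, they were recently constructed in \cite{GOW}. In three dimensions they are known to be global for constant coefficients with $r\ge3$, or for data near an energy minimizer.

No regularization of arbitrary weak solutions appears to be known when the mobilities are merely continuous. Grasselli and Poiatti \cite{GP} avoided this issue by proving separation only at the ``good times'' when $\|\nabla\mu\|_{L^2}$ is below a fixed level. Their method was extended to \eqref{sys} in \cite[Theorem 2.2]{GOPW}. To recall that result, note that $\overline\phi(t)$ is monotone, and set
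\[
g=\sigma_1(\phi)(\overline\phi-c),\qquad a_\infty=\lim_{t\to\infty}\overline\phi(t),\qquad \rho(t)=|\overline\phi(t)-a_\infty| .
\]
The solution is shown to approach a set of equilibria in $H^1$ provided that
\begin{equation}\label{old1}
g\in L^1(0,\infty;L^{6/5}(\Omega)).
\end{equation}
For analytic potentials it converges to a single one in $H^1$ if, in addition, for some $\epsilon>0$,
\begin{equation}\label{old2}
\rho(t)=O(t^{-2-2\epsilon}),\qquad\int_t^\infty\|g\|_{L^{6/5}}\dd s=O(t^{-1-\epsilon}).
\end{equation}

The present work has three aims:
\begin{itemize}
\item to prove, without \eqref{old1} or \eqref{old2}, that every weak solution is strictly separated and regular at \emph{all} large times (Theorem \ref{T1});
\item to prove convergence in $W^{2,4}$, with a rate, under the single condition $\rho\in L^1(0,\infty)$, and to give conditions on the data alone that imply convergence (Theorem \ref{T2} and Corollary \ref{cor});
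\item to show that convergence can fail without a decay condition, even if \eqref{old1} holds (Theorem \ref{T3}).
\end{itemize}

For the first result we let the good times of \cite{GP} depend on a time scale. On an interval of length $h$, a time is good if the dissipation does not much exceed its average over that interval. We freeze the mobilities at an equilibrium and use the contraction property of semiconvex gradient flows \cite{Br}. The error is small at good times by continuity of the mobilities, and the bad times contribute little because they are few. This bounds the average dissipation on a shorter interval. We then iterate, in the manner of partial regularity theory \cite{GG}, but in the time variable only. Working globally in space avoids any localization of the pressure or of the singular potentials.

The second result follows the approach to asymptotically autonomous gradient systems in \cite{HT,CJ}, after removing the first-order effect of the mass on the energy.

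Non-convergent solutions of parabolic equations with non-analytic nonlinearities are known \cite{PS}. In our example the energy is analytic, and the mechanism is different. When $\phi$ is almost constant, its mean $b$ acts on $\psi$ as a decreasing parameter whose speed is prescribed by $\sigma_1$. Short bursts of reaction, each consuming a mass of order $b^3$, push $\psi$ over a low energy barrier. The relaxation after each burst rotates the pattern by an angle of order $b^2$, a geometric phase as in \cite{SW}. The consumed masses are summable, but the angles are not. We embed this mechanism in \eqref{sys} by realizing a prescribed jet on a center manifold, in the spirit of \cite{Po}.

Section \ref{S2} contains the notation and the statements. The three theorems are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Main Results}\label{S2}

\subsection{Preliminaries}
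We set $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{f\in H^2(\Omega):\partial_{\mathbf n}f=0\}$, and use the same symbols for pairs of functions. The norm and inner product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We write $P_0f=f-\overline f$. The space $\bm L^p_\sigma$ is the closure in $L^p$ of the solenoidal test fields, and $\PP$ is the Helmholtz projection. For $f\in W$, interpolation and Agmon's inequality give $\|f\|^2\le\|f\|_V\|f\|_{V^*}$ and
\begin{equation}\label{interp}
\|f\|_V\le C\|f\|_{V^*}^{1/3}\|f\|_W^{2/3},\qquad
\|f\|_{L^\infty}\le C\|f\|_{V^*}^{1/6}\|f\|_W^{5/6},\qquad
\|f\|_{V^*}^2\le C\|f\|_{W^*}\|f\| .
\end{equation}
Generic constants $C$ may depend on the data and on the solution under consideration, but not on time.

\subsection{Statement of results}
We work under the hypotheses of \cite{GOPW} and also allow the Darcy case $r=2$.

\begin{assumption}\label{ass}
Let $\alpha,\sigma_2\ge0$, $\beta>0$, $c\in(-1,1)$ and $r\ge2$.
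\begin{itemize}
\item[(\textbf{H1})] $F_\phi\in C([-1,1])\cap C^2((-1,1))$ and $F_\psi\in C([0,1])\cap C^2((0,1))$ are uniformly convex. Their derivatives tend to $-\infty$ and $+\infty$ at the left and right endpoints, respectively. The function $G$ is $C^2$ on $[-1,1]\times[0,1]$.
\item[(\textbf{H2})] The coefficients $m_\phi,m_\psi,\nu,\eta$ are continuous and positive, and $\sigma_1$ is continuous and nonnegative, on the closed physical ranges of their arguments.
\end{itemize}
\end{assumption}
For the convergence results we also need
\begin{itemize}
\item[(\textbf{H1*})] $F_\phi$, $F_\psi$ and $G$ are real analytic in the interiors of their domains.
\end{itemize}

\begin{definition}
A triple $(\bu,w,\mu)$ on $[0,\infty)$ is a \emph{global weak solution} if the following conditions hold.
\begin{itemize}
\item $\bu\in L^r_{\rm loc}(\bm L^r_\sigma)$, and $\bu\in C(\bm L^2_\sigma)\cap W^{1,r'}_{\rm loc}(\bm L^{r'}_\sigma)$ if $\alpha>0$.
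\item $w\in C(V)\cap L^2_{\rm loc}(W)\cap H^1_{\rm loc}(V^*)$, $\mu\in L^2_{\rm loc}(V)$ and $F_\phi'(\phi),F_\psi'(\psi)\in L^2_{\rm loc}(H)$. Moreover, $\overline w(0)$ and almost all values of $w$ lie in $(-1,1)\times(0,1)$.
\item For a.e. $t$, the evolution equations in \eqref{sys}--\eqref{bc} hold weakly, with test functions in $\bm L^r_\sigma$ and $V$ and with the force written as $-\phi\nabla\mu_\phi-\psi\nabla\mu_\psi$. The equations for $\mu$ hold a.e. in $\Omega$.
\item $E_{\rm tot}$ is locally absolutely continuous and
\begin{equation}\label{energy}
\ddt E_{\rm tot}+\mathcal D+(g,\mu_\phi)=0,\qquad
\mathcal D=\int_\Omega\big(\nu|\bu|^2+\eta|\bu|^r+m_\phi|\nabla\mu_\phi|^2+m_\psi|\nabla\mu_\psi|^2\big)\dd x .
\end{equation}
\end{itemize}
\end{definition}
Such solutions exist for all admissible initial data of finite energy, see \cite[Theorem 2.1 and Remark 2.4]{GOPW}. We write $\mu(v)$ for the pair of chemical potentials of a state $v$. A pair $w_*=(\phi_*,\psi_*)\in W$ is an \emph{equilibrium} if $\mu(w_*)$ is constant and $\sigma_1(\phi_*)(\overline{\phi_*}-c)=0$. The set of limit points of $w(t)$ in $H$ as $t\to\infty$ is denoted by $\omega$.

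\begin{theorem}[Eventual regularity]\label{T1}
Let Assumption \ref{ass} hold and let $(\bu,w,\mu)$ be any global weak solution. Then $\omega$ is a nonempty set of equilibria, and there are $T,\delta>0$ with the following properties.

(1) We have $|\phi|\le1-\delta$ and $\delta\le\psi\le1-\delta$ in $\overline\Omega\times[T,\infty)$.

(2) The map $w:[T,\infty)\to W^{2,4}(\Omega)$ is bounded and uniformly H\"older continuous. The set $\omega$ is compact in $W^{2,4}(\Omega)$, and $\operatorname{dist}_{W^{2,4}}(w(t),\omega)\to0$ as $t\to\infty$.

(3) For every $\alpha\ge0$, the velocity has a uniformly continuous representative $\bu:[T,\infty)\to\bm L^2_\sigma$, and $\|\bu(t)\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Convergence]\label{T2}
Assume in addition (\textbf{H1*}).

(1) If $\rho\in L^1(0,\infty)$, then $\omega=\{w_\infty\}$, and there is $\kappa>0$ such that, for large $t$,
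\begin{equation}\label{rate}
\|w(t)-w_\infty\|_{W^{2,4}}+\|\bu(t)\|\le C\Big(\frac1t+\int_{t/8}^\infty\rho\dd s\Big)^{\kappa}.
\end{equation}

(2) If $\sigma_1(\phi_*)\not\equiv0$ for at least one $w_*\in\omega$, then $\rho$ decays exponentially, so that (1) applies.
\end{theorem}

\begin{corollary}\label{cor}
Let Assumption \ref{ass} and (\textbf{H1*}) hold, and consider any global weak solution.

(1) If $\sigma_1>0$ on the closed interval with endpoints $c$ and $\overline\phi(0)$, then $w(t)$ converges in $W^{2,4}$ at an algebraic rate.

(2) If $\sigma_1$ vanishes on no interval, then $\phi(t)$ converges in $W^{2,4}$. So does $\psi(t)$ if, for each zero $s\in(-1,1)$ of $\sigma_1$, either $\partial_\phi G(s,\cdot)$ is nonconstant or $F_\psi+G(s,\cdot)$ is convex.
\end{corollary}

\begin{theorem}[Non-convergence]\label{T3}
Let $d=2$, $r=4$, $c=-\frac12$, $\alpha=\sigma_2=0$, $\beta=\nu=\eta=m_\phi=m_\psi=1$ and
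\[
F_\phi(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s),\qquad F_\psi(s)=F_\phi(2s-1).
\]
There exist an annulus $\Omega$, a polynomial $G$, a nonnegative $\sigma_1\in C^3(\R)$ vanishing only at $0$, and a global weak solution such that \eqref{old1} holds, $\rho(t)\asymp t^{-1/40}$, and $\omega$ consists of all the rotations of a non-radial equilibrium $(0,\psi_*)$.
\end{theorem}

\begin{remark}
For $\alpha=0$, Theorem \ref{T1}(3) settles the pointwise convergence of the velocity, which was left open in \cite[Remark 2.2]{GOPW}. The last condition in Corollary \ref{cor}(2) holds whenever $G$ is affine in $\psi$, as is the usual coupling $G=\frac{\gamma_1}2\psi\phi^2-\frac{\gamma_2}4\psi(\phi^2-1)^2$ (see \cite{GOW}). Theorem \ref{T3} shows that this condition cannot be omitted.
\end{remark}

\begin{remark}
The condition $\rho=O(t^{-p})$ implies convergence if $p>1$ and does not if $p\le1/40$. We do not determine the critical exponent.
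\end{remark}

\section{Eventual Regularity of Global Weak Solutions}\label{S3}

We fix a global weak solution and set
\[
a=\overline\phi,\qquad N=\|\nabla\mu\|,\qquad n=1+N,\qquad D=(N^2+\|\bu\|^2)^{1/2}.
\]
A time is called \emph{regular} if it belongs to the set of full measure on which $w\in W$, $\mu\in V$ and the equations hold.

\subsection{Uniform estimates and the $\omega$-limit set}
The mean of $\psi$ is constant, and $a'=-\overline g=-\overline{\sigma_1(\phi)}(a-c)$. Hence $a$ is monotone, stays between $a(0)$ and $c$, and $\rho'=-|a'|$. Since $g(\cdot,t)$ is bounded and has one sign,
\begin{equation}\label{gp}
|a'|\le C,\qquad \|g\|_{L^p}\le C|a'|^{1/p}\quad(1\le p\le2).
\end{equation}
This observation makes \eqref{old1} unnecessary.

\begin{lemma}\label{Lbasic}
There are constants $C_1>0$ and $E_\infty$ such that $\mathcal H=E_{\rm tot}-E_\infty+C_1\rho$ decreases to $0$ and
\begin{equation}\label{lyap}
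\mathcal H'\le-C^{-1}(D^2+|a'|).
\end{equation}
In particular, $D\in L^2(0,\infty)$ and $w$ is bounded in $V$. If $\alpha>0$, then $\|\bu(t)\|\to0$. Moreover, for a.e. $t$,
\begin{gather}
\|\mu\|_V+\|w\|_W^2+\|\bu\|+\|\partial_tw\|_{V^*}\le Cn,\qquad \ddt E(w)+C^{-1}n^2\le C,\label{basic}\\
\|\partial_tw\|_{V^*}\le C(D+|a'|^{1/2}),\qquad\|\partial_tw\|_{W^*}\le C(D+|a'|).\label{wt}
\end{gather}
\end{lemma}

\begin{proof}
The terms $\mathcal NP_0\phi$, $\partial_\phi G$ and $\partial_\psi G$ are bounded in $L^\infty$. Testing the equation for $\mu_\phi$ with $P_0\phi$ thus gives $(F_\phi'(\phi),\phi-a)\le Cn$. Since $a$ stays in a compact subset of $(-1,1)$, we have $|F_\phi'(s)|\le CF_\phi'(s)(s-a)+C$ (cf. \cite{MZ}). Hence $|\overline{\mu_\phi}|\le Cn$. The same holds for $\mu_\psi$, so $\|\mu\|_V\le Cn$. By \eqref{gp},
\begin{equation}\label{gmu}
|(g,\mu_\phi)|\le C\|g\|N+C|a'|\,n\le\epsilon N^2+C_\epsilon|a'|\qquad\text{for every }\epsilon>0 .
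\end{equation}
Together with \eqref{energy}, this gives \eqref{lyap} for large $C_1$. The energy is bounded below, and we choose $E_\infty$ so that $\mathcal H\to0$.

Next, we test the equations for $\mu$ with $-\Delta w$. Using $(F_\phi'(\phi),-\Delta\phi)\ge0$, its analogue for $\psi$, and the bound on $w$ in $V$, we get $\|w\|_W^2\le Cn$. Testing the momentum equation with $\bu$ gives
\begin{equation}\label{kin}
\frac\alpha2\ddt\|\bu\|^2+\int_\Omega(\nu|\bu|^2+\eta|\bu|^r)\dd x=-(\phi\nabla\mu_\phi+\psi\nabla\mu_\psi,\bu)\le CN\|\bu\| .
\end{equation}
If $\alpha=0$, then $\|\bu\|\le CN$. If $\alpha>0$, then $\ddt\|\bu\|^2+C^{-1}\|\bu\|^2\le CN^2$, so $\bu$ is bounded and tends to $0$ in $\bm L^2_\sigma$. The last estimate in \eqref{basic} follows from \eqref{energy} and \eqref{gmu}, after subtracting \eqref{kin} when $\alpha>0$. The bounds on $\partial_tw$ follow from the equations, \eqref{gp} and $L^1\subset W^*$.
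\end{proof}

Convexity of $F_\phi$, $F_\psi$ and of the nonlocal term, the bound on $D^2G$, and the inequality $\|f\|^2\le\epsilon\|\nabla f\|^2+C_\epsilon\|f\|_{V^*}^2$ imply
\begin{equation}\label{semi}
E(w(s))-E(w(t))\le(\mu(s),w(s)-w(t))+C\|w(s)-w(t)\|_{V^*}^2
\end{equation}
for regular $s$ and every $t$. If $t$ is also regular, adding two such inequalities gives
\begin{equation}\label{mono}
(\mu(s)-\mu(t),w(s)-w(t))\ge-C\|w(s)-w(t)\|_{V^*}^2 .
\end{equation}

\begin{lemma}\label{Lomega}
The set $\omega$ is nonempty, consists of equilibria and is bounded in $W^{2,4}$. There is $\delta>0$ such that $|\phi_*|\le1-2\delta$ and $2\delta\le\psi_*\le1-2\delta$ for all $w_*\in\omega$. Moreover, $\operatorname{dist}_{L^\infty}(w(s),\omega)\to0$ as $s\to\infty$ through regular times with $n(s)\le2$.
\end{lemma}

\begin{proof}
The set $\omega$ is nonempty because $w$ is bounded in $V$. Let $w(t_j)\to w_*$ in $H$ with $t_j\to\infty$. Choose regular $s_j\in(t_j,t_j+1)$ with $N(s_j)+|a'(s_j)|\to0$. By \eqref{wt} and \eqref{basic}, $w(s_j)\to w_*$ weakly in $W$ and uniformly. Along a subsequence, $\mu(s_j)$ tends to a constant, which is bounded independently of $w_*$. The terms $F_\phi'(\phi(s_j))$ and $F'_\psi(\psi(s_j))$ are bounded in $H$. By Fatou's lemma, $w_*$ lies in the open rectangle a.e., and we may pass to the limit in the equations for $\mu$. As $g(s_j)\to0$ in $L^1$, $w_*$ is an equilibrium.

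It follows that $|-\Delta\phi_*+F_\phi'(\phi_*)|\le C$. Testing with $(\phi_*-k)^+$, where $F_\phi'(k)=C$, gives $\phi_*\le k<1$. The other three bounds are obtained in the same way, and elliptic regularity gives the bound in $W^{2,4}$. The last claim follows from \eqref{basic} and the compactness of $W\subset C(\overline\Omega)$.
\end{proof}

\subsection{An iteration in time}
For $t\ge1$ and $0<h\le1$, define
\[
Q(t,h)=\Big(\frac1h\int_{t-h}^tn(s)^2\dd s\Big)^{1/2}.
\]
The essential point of the next lemma is that $C_0$ does not depend on $\ell$.

\begin{lemma}\label{Lstep}
There is $C_0\ge1$ such that for each $\ell\in(0,\frac18]$ there is $\varepsilon_\ell\in(0,\delta]$ with the following property. Let $Q=Q(t,h)$ and $w_*\in\omega$, and suppose that
\begin{equation}\label{good}
\|w(s)-w_*\|_{L^\infty}\le\varepsilon_\ell\quad\text{for all regular }s\in(t-h,t)\text{ with }n(s)\le Q/\ell .
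\end{equation}
Then $Q(t,\ell h)\le C_0(Q+\ell^{-2})$.
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $\ell$, $t$, $h$ and $w_*$. Put $I=(t-h,t)$ and $\Xi=\ell h(Q+\ell^{-2})$. Choose $\varepsilon_\ell\le\min\{\ell,\delta\}$ so that $m_\phi$ and $m_\psi$ vary by at most $\ell$ on intervals of length $\varepsilon_\ell$.

\emph{Step 1: Freezing the mobilities.} Let $A_*$ be the weak Neumann operator
\[
A_*(f_1,f_2)=\big(-\operatorname{div}(m_\phi(\phi_*)\nabla f_1),\,-\operatorname{div}(m_\psi(\psi_*)\nabla f_2)\big)
\]
on pairs of mean zero. The Hilbert norm $|f|_*=\langle f,A_*^{-1}f\rangle^{1/2}$ is uniformly equivalent to $\|f\|_{V^*}$ on such pairs. The equations read $\partial_tP_0w+A_*P_0\mu=e$, where
\[
|e|_*\le C\big(\|m_\phi(\phi)-m_\phi(\phi_*)\|_{L^\infty}+\|m_\psi(\psi)-m_\psi(\psi_*)\|_{L^\infty}\big)n+C(\|\bu\|+1).
\]
Call $s\in I$ good if $n(s)\le Q/\ell$, and bad otherwise. We claim that $\|\bu\|\le C(\ell n+\ell^{-1})$ at good times. This is clear for $\alpha>0$. For $\alpha=0$, the separation given by \eqref{good} implies $\|\mu\|\le C(1+\|w\|_W)\le Cn^{1/2}$. We write $w=(w-w_*)+w_*$ in the force term of \eqref{kin} and integrate the part containing $w_*$ by parts. This yields
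\[
\|\bu\|\le C\varepsilon_\ell N+C\|\nabla w_*\|_{L^\infty}\|\mu\|\le C(\ell n+n^{1/2})\le C(\ell n+\ell^{-1}).
\]
Thus $|e|_*\le C(\ell n+\ell^{-1})$ at good times. At bad times, $|e|_*\le Cn\le C\ell n^2/Q$. Consequently,
\begin{equation}\label{err}
\int_I|e|_*\dd s\le C\Xi .
\end{equation}

\emph{Step 2: Comparison with a time translate.} Fix $\tau\in[\ell h,2\ell h]$ and let
\[
y(s)=|P_0(w(s)-w(s-\tau))|_*,\qquad s\in J=(t-h+\tau,t].
\]
We use \eqref{mono}, together with $|a(s)-a(s-\tau)|\le C\tau$ and $|\overline\mu|\le Cn$, to obtain
\[
\tfrac12(y^2)'(s)\le Cy(s)^2+y(s)\big(|e(s)|_*+|e(s-\tau)|_*\big)+C\tau\big(n(s)+n(s-\tau)\big).
\]
The integral of the last term over $J$ is at most $C\ell h^2Q\le C\Xi^2$. Furthermore,
\[
\int_Jy\dd s\le C\tau\int_I\|\partial_tw\|_{V^*}\dd s\le C\tau hQ,\qquad|J|\ge\tfrac34h .
\]
Hence $y(s_0)\le C\Xi$ for some $s_0\in J$. Gronwall's lemma and \eqref{err} give $y(t)\le C\Xi$, and so
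\begin{equation}\label{lag}
\|w(t)-w(s)\|_{V^*}\le C\Xi\qquad\text{for all }s\in[t-2\ell h,t-\ell h].
\end{equation}

\emph{Step 3: Back to the dissipation.} Let $Z(s)=\int_s^tn^2$. For a.e. $s\in(t-2\ell h,t-\ell h)$, estimates \eqref{basic}, \eqref{semi} and \eqref{lag} give
\[
Z(s)\le C\big(E(w(s))-E(w(t))\big)+C\ell h\le C\Xi\,n(s).
\]
Here we used that $\|w(s)-w(t)\|_{V^*}\le C$ and $n\ge1$. Therefore $(1/Z)'=n^2/Z^2\ge(C\Xi)^{-2}$ on this interval. Integrating, we find $Z(t-\ell h)\le(C\Xi)^2/(\ell h)$, which is the assertion.
\end{proof}

\begin{proposition}\label{Pmorrey}
There is $T_0$ such that, for all $t\ge T_0$ and $h\in(0,1]$,
\begin{equation}\label{morrey}
Q(t,h)\le Ch^{-1/32},\qquad\operatorname{dist}_{L^\infty}(w(t),\omega)\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ell\le\frac18$ with $\ell^{-1/32}\ge2C_0$. For some $h_0\le1$ to be chosen, set
\[
h_k=\ell^kh_0,\qquad I_k=(t-h_k,t),\qquad\Lambda_k=\ell^{-2-k/32}.
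\]
Suppose that $Q(t,h_k)\le\Lambda_k$, and that $s,s'\in I_k$ are regular with $n(s),n(s')\le\Lambda_k/\ell$. By \eqref{interp} and \eqref{basic},
\begin{equation}\label{osc}
\|w(s)-w(s')\|_{L^\infty}\le C(h_k\Lambda_k)^{1/6}(\Lambda_k/\ell)^{5/12}\le C_\ell h_0^{1/6}\ell^{k/8}.
\end{equation}
Choose $h_0$ so that $C_\ell h_0^{1/6}\sum_{k\ge0}\ell^{k/8}\le\varepsilon_\ell/2$. Since $N\in L^2(0,\infty)$, we have $Q(t,h_0)\le2\le\Lambda_0$ for all large $t$. For each $k$, pick a regular $s_k\in I_k$ with $n(s_k)\le Q(t,h_k)$. By Lemma \ref{Lomega}, for all large $t$ there is $w_*\in\omega$ with $\|w(s_0)-w_*\|_{L^\infty}\le\varepsilon_\ell/2$.

Assume that $Q(t,h_j)\le\Lambda_j$ for all $j\le k$. Let $s\in I_k$ be regular with $n(s)\le Q(t,h_k)/\ell$. As $\Lambda_{j+1}\le\Lambda_j/\ell$, we can apply \eqref{osc} along the chain $s_0,\dots,s_k,s$. We obtain $\|w(s)-w_*\|_{L^\infty}\le\varepsilon_\ell$, so \eqref{good} holds on $I_k$. Lemma \ref{Lstep} then gives
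\[
Q(t,h_{k+1})\le2C_0\Lambda_k\le\Lambda_{k+1}.
\]
By induction this holds for every $k$. The first estimate in \eqref{morrey} follows by comparing $h$ with the nearest larger $h_k$, the case $h>h_0$ being trivial. The second follows from $\|w(s_k)-w_*\|_{L^\infty}\le\varepsilon_\ell$ and $w(s_k)\to w(t)$ in $H$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $T=T_0+1$. Part (1) follows from Lemma \ref{Lomega} and Proposition \ref{Pmorrey}.

Let $v_1,v_2$ be elements of $\omega$, or values of $w$ at regular times after $T_0$. Set $f=v_1-v_2$ and $\hat n=1+\|\nabla\mu(v_1)\|+\|\nabla\mu(v_2)\|$. The nonlinearities are Lipschitz on the separated range. Testing the equations for $\mu(v_1)-\mu(v_2)$ with $-\Delta f$, we get $\|f\|_W^2\le C\hat n\|f\|_V$. By \eqref{interp},
\[
\|\mu(v_1)-\mu(v_2)\|\le C\|f\|_W\le C\hat n^{3/4}\|f\|_{V^*}^{1/4}.
\]
Elliptic regularity and the inequality $\|\cdot\|_{L^4}\le C\|\cdot\|^{1/4}\|\cdot\|_V^{3/4}$, applied to $\mu(v_1)-\mu(v_2)$, yield
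\begin{equation}\label{W24}
\|f\|_{W^{2,4}}\le C\hat n^{15/16}\|f\|_{V^*}^{1/16}.
\end{equation}

For $t\ge T$ and $h\le1$, use \eqref{morrey} to choose a regular $s(h)\in(t-h,t)$ with $n(s(h))\le Ch^{-1/32}$. By \eqref{basic} and \eqref{morrey},
\begin{equation}\label{holder}
\|w(t)-w(s)\|_{V^*}\le Ch^{31/32}\qquad\text{for all }s\in[t-h,t].
\end{equation}
Hence \eqref{W24} gives $\|w(s(h))-w(s(h/2))\|_{W^{2,4}}\le Ch^{1/32}$. Summing over dyadic scales, we find $w(t)\in W\cap W^{2,4}$ and $\|w(t)-w(s(h))\|_{W^{2,4}}\le Ch^{1/32}$.

Now let $v_1,v_2\in\mathcal O=\{w(t):t\ge T\}\cup\omega$. We approximate each $v_i\notin\omega$ in this way and apply \eqref{W24}, with $h^{31/32}$ proportional to $\|v_1-v_2\|_{V^*}$. Using also \eqref{interp}, we arrive at
\begin{equation}\label{equiv}
\|v_1-v_2\|_{W^{2,4}}\le C\|v_1-v_2\|_{V^*}^{1/31}\le C\|v_1-v_2\|_{W^*}^{1/62},\qquad v_1,v_2\in\mathcal O .
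\end{equation}
Since $\mathcal O$ is compact in $H$, part (2) follows from \eqref{equiv} and \eqref{holder}, with H\"older exponent $1/32$. In particular, $\mu:[T,\infty)\to L^4$ is H\"older continuous with the same exponent, and $\|P_0\mu(t)\|_{L^4}\to0$.

For $\alpha>0$, part (3) follows from Lemma \ref{Lbasic}. Let $\alpha=0$. Up to a gradient, the force equals $\bm f=P_0\mu_\phi\nabla\phi+P_0\mu_\psi\nabla\psi$. As $W^{2,4}\subset C^1(\overline\Omega)$, the map $\bm f:[T,\infty)\to L^2$ is uniformly continuous, and
\begin{equation}\label{ubound}
\|\bu\|+\|\bu\|_{L^r}^{r/2}\le C\|\bm f\|\le C\|P_0\mu\| .
\end{equation}
Subtract the momentum equations at two regular times $s,t\ge T$ and test with $\bu(t)-\bu(s)$. Monotonicity of the drag and \eqref{ubound} give
\[
\|\bu(t)-\bu(s)\|^2\le C\big(\|\bm f(t)-\bm f(s)\|^2+\|\nu(w(t))-\nu(w(s))\|_{L^\infty}+\|\eta(w(t))-\eta(w(s))\|_{L^\infty}\big).
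\]
So $\bu$ has a uniformly continuous representative, and it tends to $0$ by \eqref{ubound}. \qed

\section{Convergence to a Single Equilibrium}\label{S4}

We assume (\textbf{H1*}) and enlarge $T$ when necessary. The \L ojasiewicz--Simon inequality is needed only for fixed mass and in the following form, which is contained in \cite[Lemma 4.3]{GOPW} (see also \cite{Si,O}).

\begin{lemma}\label{LLS}
Let $w_*$ be a strictly separated equilibrium. There are $\theta\in(0,\frac12)$ and $C,\varpi>0$ such that
\[
|E(v)-E(w_*)|^{1-\theta}\le C\|P_0\mu(v)\|
\]
for all $v\in W$ with $\overline v=\overline{w_*}$ and $\|v-w_*\|_W\le\varpi$.
\end{lemma}

Set $\tilde w=w-(a-a_\infty,0)$. By Theorem \ref{T1} and Lemma \ref{Lbasic}, $E=E_\infty$ on the compact set $\omega$. We also have $\|P_0\mu(\tilde w)\|\le C(N+\rho)$ and $|E(\tilde w)-E(w)|\le C\rho$. Covering $\omega$ by finitely many balls, we find $\theta\in(0,\frac12)$ such that, for a.e. $t\ge T$,
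\begin{equation}\label{LS}
\frac\alpha2\|\bu\|^2+|E(\tilde w)-E_\infty|\le C(D+\rho)^{\frac1{1-\theta}},\qquad\mathcal H\le C\big(D^{\frac1{1-\theta}}+\rho\big).
\end{equation}

\begin{lemma}\label{Lode}
Let $y\ge0$ be locally absolutely continuous and let $R\ge0$ be nonincreasing on $[T,\infty)$. If $y'\le-K^{-1}D^2$ and $y\le K(D^{1/(1-\theta)}+R)$ for some $K>0$, then
\[
\int_{2t}^\infty D^2\dd s\le Ky(2t)\le C\big(R(t)+t^{-\frac1{1-2\theta}}\big),\qquad t\ge T .
\]
\end{lemma}

\begin{proof}
The first inequality is clear, and so is the second if $y(2t)\le2KR(t)$. Otherwise $y\le2KD^{1/(1-\theta)}$ on $[t,2t]$, by monotonicity of $y$ and $R$. Then $y'\le-C^{-1}y^{2-2\theta}$ there, and we integrate.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
(1) Since $\rho$ is nonincreasing and integrable, $\rho\le C/t$. Lemma \ref{Lode} with $y=\mathcal H$ and $R=\rho$ gives $\int_t^\infty D^2\le C/t$. Averaging over $(t,t+h)$ with $h=t^{-1/2}$ and using the H\"older continuity of $\mu$, we obtain
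\begin{equation}\label{mudecay}
\|P_0\mu(t)\|_{L^4}\le Ch^{1/32}+C(th)^{-1/2}\le Ct^{-1/64}.
\end{equation}
By \eqref{ubound} if $\alpha=0$, and by \eqref{kin} if $\alpha>0$, we also have $\|\bu(t)\|\le Ct^{-1/64}$.

Let $\Phi=F_\phi+F_\psi+G$ and
\[
\tilde E=\frac\alpha2\|\bu\|^2+E(\tilde w)=E_{\rm tot}+\int_\Omega\big(\Phi(\tilde w)-\Phi(w)\big)\dd x .
\]
Since $\overline g=-a'$ and $\overline{\mu_\phi}=\overline{\partial_\phi\Phi(w)}$, the terms containing $\overline{\mu_\phi}$ cancel when we differentiate. Thus \eqref{energy} gives
\[
\tilde E'+\mathcal D=-(g,P_0\mu_\phi)+\big\langle P_0\partial_tw,\Phi'(\tilde w)-\Phi'(w)\big\rangle .
\]
We have $\|\Phi'(\tilde w)-\Phi'(w)\|_{W^{1,\infty}}\le C\rho$, so the equations bound the last term by $C\rho(D+|a'|)$. By \eqref{gp}, \eqref{mudecay} and $\|P_0\mu\|_{L^4}\le CN$,
\[
|(g,P_0\mu_\phi)|\le C|a'|^{3/4}N^{1/2}t^{-1/128}\le\epsilon N^2+C_\epsilon|a'|t^{-1/96}.
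\]
Hence $\tilde E'+C^{-1}D^2\le C_2(\rho^2+|a'|t^{-1/96})$ for some $C_2$. Define
\[
R_0(t)=C_2\int_t^\infty(\rho^2+|a'|s^{-1/96})\dd s\le C\int_t^\infty\rho^2\dd s+Ct^{-97/96}.
\]
The function $y=\tilde E-E_\infty+R_0$ decreases to $0$. By \eqref{LS}, it satisfies the hypotheses of Lemma \ref{Lode} with $R=R_0+t^{-1/(1-\theta)}$. So there is $\kappa_0>0$ such that
\[
\int_{2t}^\infty D^2\dd s\le C\int_t^\infty\rho^2\dd s+Ct^{-1-2\kappa_0}.
\]
The Cauchy--Schwarz inequality now gives
\[
\int_{2^{k+1}}^{2^{k+2}}D\dd s\le C2^{k/2}\sum_{j\ge k}2^{j/2}\rho(2^j)+C2^{-\kappa_0k}.
\]
We sum over $k$, exchange the sums, and use $2^j\rho(2^j)\le2\int_{2^{j-1}}^{2^j}\rho$. By \eqref{wt}, for large $t$,
\[
\int_t^\infty\|\partial_tw\|_{W^*}\dd s\le C\int_{t/8}^\infty\rho\dd s+Ct^{-\kappa_0}.
\]
Thus $w(t)$ converges in $W^*$, and \eqref{equiv} yields \eqref{rate}.

(2) Since $w_*$ is an equilibrium with $\sigma_1(\phi_*)\not\equiv0$, we have $a_\infty=c$. By \eqref{equiv}, there is a ball $B\subset W^*$ centered at $w_*$ such that $|a'|\ge C^{-1}\rho$ whenever $t\ge T$ and $w(t)\in B$. If $\mathcal H$ vanishes at some time, then $\rho$ vanishes from then on. So we may assume $\mathcal H>0$. While $w(t)\in B$, \eqref{LS} and \eqref{lyap} give
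\[
\mathcal H^{2-2\theta}\le C(D^2+\rho)\le-C\mathcal H',\qquad\text{hence}\qquad D\le C(-\mathcal H')^{1/2}\le-C(\mathcal H^\theta)' .
\]
By \eqref{wt}, from a time $t_0$ with $w(t_0)\in B$ until it leaves $B$, the trajectory has length at most $C(\mathcal H(t_0)^\theta+\rho(t_0))$ in $W^*$. Choose $t_0$ large with $w(t_0)$ close to $w_*$. Then the trajectory never leaves $B$, and $\rho'\le-C^{-1}\rho$ for $t\ge t_0$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Every $\phi_*$ is continuous with mean $a_\infty$, so it takes the value $a_\infty$. In case (1) we have $\sigma_1(a_\infty)>0$, and Theorem \ref{T2}(2) applies.

In case (2), we may suppose that $\sigma_1(\phi_*)\equiv0$ for all $w_*\in\omega$. The range of $\phi_*$ is an interval, so $\phi_*\equiv a_\infty$ and $\phi(t)\to a_\infty$. The equation for $\mu_\phi$ shows that $\partial_\phi G(a_\infty,\psi_*)$ is constant in $\Omega$. If the analytic function $\partial_\phi G(a_\infty,\cdot)$ is nonconstant, this forces $\psi_*$ to be constant. If $F_\psi+G(a_\infty,\cdot)$ is convex, testing the equation for $\mu_\psi$ with $P_0\psi_*$ gives the same conclusion. Hence $\omega=\{(a_\infty,\overline\psi(0))\}$. \qed

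\section{A Solution That Does Not Converge}\label{S5}

We take the constants and potentials of Theorem \ref{T3}. We first construct an equilibrium near which the energy is very flat in three directions transversal to rotations. Then we choose $G$ and $\sigma_1$ and reduce \eqref{sys} to ordinary differential equations, which we analyze in the last subsection.

\subsection{A degenerate equilibrium in an annulus}
Let $m=53$, let $P=2m+1=107$, which is prime, and define $L$ by $(\pi/L)^2=(P^2-1)/P$. On the flat cylinder $\mathcal C=(\R/2\pi\mathbb Z)\times(0,L)$ we use coordinates $(\vartheta,s)$ and put $\varsigma=\pi s/L$. The Neumann eigenvalues are $i^2+(\pi/L)^2j^2$ with integers $i,j\ge0$. Consider
\[
\lambda=P^2+(\pi/L)^2m^2=1+(\pi/L)^2(m+1)^2 .
\]
If $(i,j)$ gives this value, then $P(i^2-1)=(P^2-1)(m+1-j)(m+1+j)$. Hence $j\le m+1$ and $P$ divides one of the last two factors, so $j\in\{m,m+1\}$. The eigenspace $\mathcal Z$ is therefore spanned by the orthogonal functions of equal norm
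\[
e_0=\sin P\vartheta\cos m\varsigma,\qquad e_1+\mathrm ie_2=\mathrm e^{\mathrm i\vartheta}\cos(m+1)\varsigma,\qquad e_3=\cos P\vartheta\cos m\varsigma .
\]
For $\xi^*,\xi\in\R^3$, let $z_\xi=e_3+(\xi^*+\xi)\cdot e$, where $e=(e_1,e_2,e_3)$. By the \emph{jet} of a function of $\xi$ we mean its Taylor polynomial of degree $43$ at $\xi=0$.

\begin{lemma}\label{Ljet}
There is $\xi^*\in\R^2\times\{0\}$ such that every polynomial in $\xi$ of degree at most $43$ is the jet of $\int_{\mathcal C}A(z_\xi)$ for some polynomial $A$ in one variable.
\end{lemma}

\begin{proof}
Extend all functions evenly in $\varsigma$ to a torus. There $e_3$ is a Morse function with critical values $0,\pm1$. Its maxima are the points $(\vartheta,\varsigma)=(i\pi/P,\pm j\pi/m)$ with $0\le j\le m$ and $i+j$ even. At such a point, $e_3=1$ and
\[
e_1+\mathrm ie_2=\zeta\cos(j\pi/m),\qquad\zeta=(-1)^i\mathrm e^{\mathrm i\pi i/P}.
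\]
For each $j$, the number $\zeta$ runs once through the $P$-th roots of unity. Since $m$ and $P$ are odd, these $P(m+1)$ points of $\R^2$ are distinct. They lie on $P$ different lines through $0$, with $m+1$ points on each. Choose a direction $\xi^1\in\R^2\times\{0\}$ onto which they have distinct projections, and let $\xi^*=\epsilon\xi^1$.

For small $\epsilon>0$, $z_0$ is a Morse function. Its critical point $q_\epsilon$ near a maximum $q$ of $e_3$ has the value $1+\epsilon\,\xi^1\cdot e(q)+O(\epsilon^2)$. This value is shared by no other critical point, except for the mirror image of $q_\epsilon$ under $\varsigma\mapsto-\varsigma$.

Suppose that the assertion fails for this $\epsilon$. Then a nonzero linear functional annihilates all the jets. That is, there are $k\le43$ and homogeneous polynomials $p_j$ of degree $j\le k$, with $p_k\neq0$, such that
\[
\sum_{j\le k}\int A^{(j)}(z_0)\,p_j(e)=0
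\]
for all polynomials $A$, and hence for all smooth $A$. Take $A(t)=\chi(t)\mathrm e^{\mathrm i\tau t}$, where the cutoff $\chi$ equals $1$ near $z_0(q_\epsilon)$ and vanishes near the other critical values. By stationary phase, as $\tau\to\infty$ the sum equals
\[
C_q\,\tau^{k-1}\mathrm e^{\mathrm i\tau z_0(q_\epsilon)}p_k(e(q_\epsilon))+O(\tau^{k-2}),\qquad C_q\ne0 .
\]
Thus $p_k(e(q_\epsilon))=0$ for every maximum $q$.

If this happened for a sequence $\epsilon\to0$, we could normalize $p_k$ and pass to the limit. We would get a homogeneous $p\ne0$ of degree at most $43$ such that $p(\cdot,\cdot,1)$ vanishes at all the above points of $\R^2$. As $m+1>43$, it would vanish on all $P$ lines. As $P>43$, it would be zero, a contradiction.
\end{proof}

Fix this $\xi^*$. For $h^{-1}\in\mathbb N$, let $\Omega=\{h^{-1}<|x|<h^{-1}+L\}$, parametrized by $x=(h^{-1}+s)\mathrm e^{\mathrm ih\vartheta}$. From now on, all functions are $2\pi$-periodic in $\vartheta$ and integrals are taken over one period. This symmetry is preserved by \eqref{sys}. In effect, we work on $\mathcal C$ with the metric $\mathrm ds^2+(1+hs)^2\mathrm d\vartheta^2$, which depends smoothly on $h$ and is flat for $h=0$.

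Given a polynomial $G_0$ and a smooth family $\psi^\xi$ with values in $(0,1)$, we define
\[
\TT_0=\partial_\vartheta\psi^\xi,\qquad\TT_i=\partial_{\xi_i}\psi^\xi\quad(i=1,2,3)
\]
and, on functions of mean zero with Neumann boundary conditions,
\[
\mathcal A_\xi v=P_0\big(-\Delta v+(F_\psi+G_0)''(\psi^\xi)v\big),\qquad
\mathcal K_\xi v=-\Delta v+\PP(v\nabla\psi^\xi)\cdot\nabla\psi^\xi .
\]
Both operators are self-adjoint, and $\mathcal K_\xi$ is positive definite. If the $\TT_i$ are linearly independent, we set
\[
B_{ij}(\xi)=(\TT_i,\mathcal K_\xi^{-1}\TT_j)\quad(0\le i,j\le3),\qquad M=(B^{-1})_{1\le i,j\le3},\qquad\Gamma=-\sum_{j=1}^3\frac{B_{0j}}{B_{00}}\,\mathrm d\xi_j .
\]
Finally, $l_0,\dots,l_3$ denote the linear combinations of the functionals $(\,\cdot\,,\mathcal K_0^{-1}\TT_j(0))$ that satisfy $l_i(\TT_j(0))=\delta_{ij}$.

\begin{lemma}\label{Lflat}
There exist $h$, a polynomial $G_0$, and a smooth family of smooth functions $\psi^\xi:\overline\Omega\to(0,1)$, for $\xi$ near $0$, with mean $\frac12$ and $\partial_{\mathbf n}\psi^\xi=\partial_{\mathbf n}\Delta\psi^\xi=0$, such that the following hold.
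\begin{itemize}
\item[(i)] In every Sobolev norm, $P_0\big(-\Delta\psi^\xi+(F_\psi+G_0)'(\psi^\xi)\big)=O(|\xi|^{43})$ and $\mathcal A_\xi\TT_i=O(|\xi|^{42})$. The functions $\TT_0(0),\dots,\TT_3(0)$ form a basis of $\ker\mathcal A_0$.
\item[(ii)] Every polynomial of degree at most $43$ is the jet of $\int A(\psi^\xi)$ for some polynomial $A$.
\item[(iii)] $M(0)=I$, and $\Gamma=\mathrm dS+\varkappa(\xi_1\mathrm d\xi_2-\xi_2\mathrm d\xi_1)+O(|\xi|^2)$ with a polynomial $S$ and $\varkappa\ne0$.
\item[(iv)] With $\psi_*=\psi^0$, we have $l_0(\psi^\xi-\psi_*)=0$ and $l_i(\psi^\xi-\psi_*)=\xi_i$ for $i=1,2,3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a finite-dimensional space of polynomials on which the jet map of Lemma \ref{Ljet} is bijective. For $A_0\in\mathcal P$ and small $\gamma>0$, put $\psi=\frac12+\gamma\Psi$ and
\[
G_0(\psi)=-\tfrac12\big(\lambda+F_\psi''(\tfrac12)\big)\gamma^2\Psi^2+\gamma^2A_0(\Psi).
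\]
Then $\int(\frac12|\nabla\psi|^2+F_\psi+G_0)=\gamma^2J(\Psi)$, where
\[
J(\Psi)=\int\Big(\frac12|\nabla\Psi|^2-\frac\lambda2\Psi^2+A_0(\Psi)+\mathcal R(\gamma,\Psi)\Big).
\]
The remainder $\mathcal R$ is smooth up to $\gamma=0$ and vanishes there.

For small $(A_0,\gamma,h)$ and $\xi$, the Lyapunov--Schmidt reduction gives smooth functions $\Psi_\xi$, satisfying the Neumann condition, with
\[
\Psi_\xi-z_\xi\perp\mathcal Z\oplus\R,\qquad J'(\Psi_\xi)\in\mathcal Z\oplus\R .
\]
They depend smoothly on all the parameters. At $(A_0,\gamma,h)=0$ we have $\Psi_\xi=z_\xi$ and $J(\Psi_\xi)\equiv0$, and the derivative of $J(\Psi_\xi)$ with respect to $A_0$ is $A\mapsto\int_{\mathcal C}A(z_\xi)$. By the implicit function theorem, for all small $(\gamma,h)$ there is $A_0(\gamma,h)$, tending to $0$ with $(\gamma,h)$, such that $J(\Psi_\xi)=O(|\xi|^{44})$. Set $\psi^\xi=\frac12+\gamma\Psi_\xi$. The equation for $\Psi_\xi$ gives $\partial_{\mathbf n}\Delta\psi^\xi=0$.

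The element $P_0J'(\Psi_\xi)\in\mathcal Z$ is orthogonal to $\partial_\vartheta z_\xi$, by rotation invariance. Its product with $\partial_{\xi_i}z_\xi$ is $\partial_{\xi_i}J(\Psi_\xi)=O(|\xi|^{43})$. These four vectors span $\mathcal Z$, which proves the first estimate in (i). Differentiating in $\xi$ and $\vartheta$ gives the second. For small $(\gamma,h)$, the kernel of $\mathcal A_0$ has dimension at most $\dim\mathcal Z=4$, and the jet map on $\mathcal P$ remains bijective. This proves (i) and (ii).

Since $\|\PP\|\le1$, the second term of $\mathcal K_\xi$ and its $\xi$-derivatives are $O(\gamma^2)$ as operators on $H$, uniformly in $h$. Hence, as $(\gamma,h)\to0$, the matrix $\lambda\gamma^{-2}B$ converges in $C^1$ to the Gram matrix of $\partial_\vartheta z_\xi,e_1,e_2,e_3$ in $L^2(\mathcal C)$. With $\hat\xi=\xi^*+\xi$, we have $\partial_\vartheta z_\xi=-P(1+\xi_3)e_0+\hat\xi_2e_1-\hat\xi_1e_2$. Therefore
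\[
\Gamma\to\frac{\hat\xi_1\mathrm d\xi_2-\hat\xi_2\mathrm d\xi_1}{P^2(1+\xi_3)^2+\hat\xi_1^2+\hat\xi_2^2}\qquad\text{in }C^1 .
\]
At $\xi=0$, the exterior derivative of this form has the $\mathrm d\xi_1\wedge\mathrm d\xi_2$ coefficient $2P^2/(P^2+|\xi^*|^2)^2\neq0$. We fix $\gamma$ and $h$ so small that $\mathrm d\Gamma(0)\ne0$. A linear change of $\xi$ makes $M(0)=I$ and puts the third axis in the kernel of $\mathrm d\Gamma(0)$. This gives (iii).

To obtain (iv), rotate $\psi^\xi$ by the angle $\chi(\xi)=O(|\xi|^2)$ determined by $l_0(\psi^\xi-\psi_*)=0$. Then take $l_i(\psi^\xi-\psi_*)$, $i=1,2,3$, as new coordinates. The rotation changes $\Gamma$ by an exact form, and the change of coordinates is tangent to the identity. So (i)--(iii) are preserved.
\end{proof}

\subsection{Reduction to ordinary differential equations}
\emph{Choice of $G$.} For $b>0$, introduce
\[
X=\frac{(\xi_1,\xi_2)}b,\qquad Y=\frac{\xi_3-b\xi_1}{b^4},\qquad U(\xi,b)=b^{40}\,\mathcal U(X,Y),
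\]
where
\[
\mathcal U(X,Y)=\tfrac12X_1^2+X_2^2+\tfrac12(3Y-Y^3)(X_1+2X_2)+6(Y^2-1)^2 .
\]
Then $U=\sum_{i\ge24}b^iU_i(\xi)$ is a polynomial, and $\deg U_i\le4$. By Lemma \ref{Lflat}(ii), there are polynomials $A_i$ with $\int A_i(\psi^\xi)=U_i(\xi)+O(|\xi|^{44})$. We set
\[
G(\phi,\psi)=G_0(\psi)+G_1(\phi,\psi),\qquad G_1(\phi,\psi)=\sum_{i\ge24}\phi^iA_i(\psi).
\]

\emph{Choice of $\sigma_1$.} Let $b_0=\frac1{10}$ and $b_{k+1}=b_k-3b_k^3$, so that $b_k\asymp k^{-1/2}$. We split $[b_{k+1},b_k]$ into a \emph{burst} interval $[b_k-2b_k^3,b_k]$ and a \emph{rest} interval $[b_{k+1},b_k-2b_k^3]$. Define
\[
\sigma=\tfrac1{10}b_k^{41}\ \text{ on the rest interval},\qquad\sigma=b_k^{34}\ \text{ on }[b_k-2b_k^3+b_k^{10},\,b_k-b_k^{10}],
\]
and $\sigma=\frac1{10}b_0^{41}$ on $[b_0,\infty)$. On the remaining intervals of length $b_k^{10}$, we interpolate by rescaled copies of a fixed smooth monotone step function. For small $b>0$,
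\begin{equation}\label{sigma}
\sigma(b)\ge C^{-1}b^{41},\qquad|\sigma^{(i)}(b)|\le Cb^{34-10i}\quad(0\le i\le3).
\end{equation}
Thus $\sigma_1(b)=\sigma(|b|)/(|b|+\frac12)$, with $\sigma_1(0)=0$, is of class $C^3$. It satisfies $\sigma_1(b)(b-c)=\sigma(b)$ for $b>0$.

We use the center manifold theorem in the following form \cite{He,VI}. Let $\mathcal L$ generate an analytic semigroup and have compact resolvent on a Hilbert space $\mathcal X$. Let $\mathcal G$ be a $C^2$ map from a neighborhood of $0$ in a fractional power space $\mathcal X^\iota$, $\iota<1$, into $\mathcal X$, with $\mathcal G(0)=0$ and $D\mathcal G(0)=0$. Then $\dot v=\mathcal Lv+\mathcal G(v)$ has a locally invariant manifold through $0$, which is a Lipschitz graph in $\mathcal X^\iota$ over a neighborhood of $0$ in the center subspace.

\begin{lemma}\label{Lred}
Write $p=(\xi,b)$ and $w_*=(0,\psi_*)$. Near $p=0$ there is an autonomous Lipschitz system
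\begin{equation}\label{ode}
\dot\xi=-M(\xi)\nabla_\xi U+O(|p|^{42}),\qquad\dot b=-\sigma_1(b)(b-c)+O(|p|^{42})
\end{equation}
with the following property. Each solution that stays near $0$ for $t\ge0$ yields a global weak solution of \eqref{sys}--\eqref{bc} of the form $w(t)=\hat w(t)(\cdot+\vartheta(t),\cdot)$, where
\begin{equation}\label{angle}
\dot\vartheta=\Gamma(\xi)\cdot\dot\xi+O(|p|^{42}),\qquad\|\hat w-w_*\|_{H^3}\le C|p|,\qquad\overline\phi=b,\qquad\|\phi-b\|_{L^\infty}\le C|p|^{23}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A rotating frame.} The velocity $\bu(w)$ solves
\[
\bu+\PP(|\bu|^2\bu)=\PP(\mu_\phi\nabla\phi+\mu_\psi\nabla\psi),
\]
and the right-hand side vanishes at $w_*$. Since $H^{5/4}$ is an algebra, the inverse function theorem shows that $w\mapsto\bu(w)$ is smooth from $H^{13/4}\cap W$ to $H^{5/4}$ near $w_*$. The boundary conditions for $w$ and $\mu$ amount to $\partial_{\mathbf n}w=\partial_{\mathbf n}\Delta w=0$. So \eqref{sys} takes the form $\partial_tw=\mathcal F(w)$, where $\mathcal F+\Delta^2$ is $C^2$ from $H^{13/4}\cap W$ to $H$. Set
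\[
\Theta(w)=\frac{l_0(\mathcal F_\psi(w))}{l_0(\partial_\vartheta\psi)},\qquad\hat{\mathcal F}(w)=\mathcal F(w)-\Theta(w)\partial_\vartheta w .
\]
The kernel representing $l_0$ is smooth and satisfies the Neumann condition. Integrating $l_0(\Delta^2\psi)$ by parts, we see that $\Theta$ is also $C^2$ on $H^{13/4}\cap W$. If $\partial_t\hat w=\hat{\mathcal F}(\hat w)$ and $\dot\vartheta=\Theta(\hat w)$, then $\hat w(\cdot+\vartheta,\cdot)$ solves \eqref{sys}, by rotation invariance.

We consider $\hat{\mathcal F}$ on $w_*+\mathcal X$, where $\mathcal X=\{(\phi,v)\in H:\overline v=l_0(v)=0\}$. Its linearization at $w_*$ is
\[
\mathcal L(\phi,v)=\big(-\Delta^2\phi+F_\phi''(0)\Delta\phi,\,-\mathcal K_0\mathcal A_0v\big),
\]
because $l_i(\mathcal K_0\mathcal A_0v)=0$ for all $i$. This is a lower-order perturbation of $-\Delta^2$. The operator $\mathcal K_0\mathcal A_0$ is symmetric for the inner product $(\cdot,\mathcal K_0^{-1}\cdot)$, so the eigenvalues of $\mathcal L$ are real and semisimple. By Lemma \ref{Lflat}(i), the center subspace is $\ker\mathcal L$, with coordinates $p=(l_1(v),l_2(v),l_3(v),\overline\phi)$. On the complement $\{p=0\}$, $\mathcal L$ has an exponential dichotomy. The center manifold theorem applies with $\iota=13/16$.

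\emph{Step 2: An approximate invariant manifold.} For small $p$, we solve the linear Neumann problems
\begin{align*}
&-\Delta\tilde\phi+F_\phi''(b)\tilde\phi=-P_0\partial_\phi G_1(b,\psi^\xi),\\
&\mathcal A_\xi\tilde\psi+\sum_{j=0}^3f_j\mathcal K_\xi^{-1}\TT_j=-P_0\partial_\psi G_1(b,\psi^\xi),\qquad l_0(\tilde\psi)=\dots=l_3(\tilde\psi)=0,
\end{align*}
for $\tilde\phi,\tilde\psi$ of mean zero and $f\in\R^4$. The second problem is uniquely solvable at $\xi=0$, by Lemma \ref{Lflat}(i) and the invertibility of $B(0)$. Hence it is uniquely solvable for small $\xi$. The solutions are smooth in $p$, with $\tilde\phi=O(|p|^{23})$ and $\tilde\psi,f=O(|p|^{24})$ in every Sobolev norm. Testing the second problem with $\TT_i$ gives $Bf=-(0,\nabla_\xi U)+O(|p|^{42})$. With $f'=(f_1,f_2,f_3)$, this means
\begin{equation}\label{f}
f'=-M\nabla_\xi U+O(|p|^{42}),\qquad f_0=\Gamma\cdot f'+O(|p|^{42}).
\end{equation}

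Let $w_p=(b+\tilde\phi,\psi^\xi+\tilde\psi)$. It satisfies both boundary conditions. By Lemma \ref{Lflat}(iv), $w_p-w_*$ lies in $\mathcal X$ and has center coordinates $p$. In the Taylor expansion of $\mu(w_p)$ about $(b,\psi^\xi)$, the terms omitted from the two linear problems are $O(|p|^{43})$. Therefore
\[
P_0\mu_\phi(w_p)=O(|p|^{42}),\qquad P_0\mu_\psi(w_p)=-\sum_{j=0}^3f_j\mathcal K_\xi^{-1}\TT_j+O(|p|^{42}).
\]
It follows that $\bu(w_p)=\PP(P_0\mu_\psi\nabla\psi^\xi)+O(|p|^{42})=O(|p|^{24})$. Thus $\bu\cdot\nabla\phi=O(|p|^{47})$, and \eqref{sigma} gives $\sigma_1(b+\tilde\phi)-\sigma_1(b)=O(|p|^{47})$. Hence
\[
\mathcal F(w_p)=\Big(-\sigma_1(b)(b-c),\,\sum_{j=0}^3f_j\TT_j\Big)+O(|p|^{42}).
\]
By Lemma \ref{Lflat}(iv), $l_0(\TT_j)=0$ for $j\ge1$. Setting $\mathbf f=(f',-\sigma_1(b)(b-c))=O(|p|^{24})$, we conclude that
\begin{equation}\label{defect}
\Theta(w_p)=f_0+O(|p|^{42}),\qquad\hat{\mathcal F}(w_p)=D_pw_p\,\mathbf f(p)+O(|p|^{42}).
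\end{equation}

\emph{Step 3: The error.} We adapt the usual approximation argument (cf. \cite{Ca}). Write the center manifold as $\{w_p+z(p)\}$. Then $z(p)$ has zero center coordinates and $\|z(p)\|_\iota\le C|p|$, where $\|\cdot\|_\iota$ is the norm of $\mathcal X^\iota$. By \eqref{defect}, along orbits on the manifold,
\[
\dot p=\mathbf f(p)+O(|p|^{42}+|p|\,\|z\|_\iota),\qquad\dot z=\mathcal Lz+O(|p|^{42}+|p|\,\|z\|_\iota).
\]
In particular $|\dot p|\le C|p|^2$. So the orbit through a small $p$ stays in the ball of radius $2|p|$ for $|t|\le1/(C|p|)$. The variation of constants formula on this interval, forward for the stable part and backward for the unstable part, gives
\[
\|z(p)\|_\iota\le C\mathrm e^{-1/(C|p|)}+C|p|^{42}+C|p|\sup_{|p'|\le2|p|}\|z(p')\|_\iota .
\]
Each use of this inequality improves the order of vanishing of $z$ by one, until $\|z(p)\|_\iota\le C|p|^{42}$. Now \eqref{ode} and \eqref{angle} follow from \eqref{f} and \eqref{defect}. The resulting $w$ is strictly separated and belongs to $C^1([0,\infty);H)\cap C([0,\infty);H^4)$. It therefore satisfies \eqref{energy} and is a global weak solution.
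\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We study \eqref{ode} for small $b>0$ in the region $|X_1|,|X_2|,|Y|\le2$, where $|p|\le Cb$. By \eqref{sigma}, $\dot b=-\sigma(b)(1+O(b))$ there. We have $M=I+O(b)$ and
\[
\partial_{\xi_3}U=b^{36}\partial_Y\mathcal U,\qquad\nabla_{(\xi_1,\xi_2)}U=b^{39}\nabla_X\mathcal U-b^{37}(\partial_Y\mathcal U,0).
\]
Let a prime denote the derivative in the slow time $\tau$ given by $\mathrm d\tau=b^{38}\mathrm dt$. Then \eqref{ode} becomes
\begin{align}
X'&=-\nabla_X\mathcal U+O\big(b+b^{-2}|\partial_Y\mathcal U|+|b'|/b\big),\label{X}\\
Y'&=-b^{-6}(1+O(b))\,\partial_Y\mathcal U+O(b^{-2})+b^{-3}|b'|\big(X_1+O(b^2)\big).\label{Y}
\end{align}
Since $\partial_Y\mathcal U=(Y^2-1)\big(24Y-\frac32(X_1+2X_2)\big)$, for $\epsilon=\pm1$ and $|Y-\epsilon|\le\frac12$ we have
\begin{equation}\label{valley}
4\le\frac{\partial_Y\mathcal U}{Y-\epsilon}\le C,\qquad\nabla_X\mathcal U=(X_1+\epsilon,\,2X_2+2\epsilon)+O(|Y-\epsilon|).
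\end{equation}

Let $k$ be large and $\epsilon=(-1)^k$. Suppose that, at the time when $b=b_k$,
\begin{equation}\label{ind}
|X_1-\epsilon|,\ |X_2-\epsilon|,\ |Y+\epsilon|\le\tfrac1{100}.
\end{equation}
We show that \eqref{ind} holds for $k+1$ when $b=b_{k+1}$. The estimates below also show that the solution does not leave the region in the meantime.

\emph{The burst.} By the definition of $\sigma$, the burst interval is crossed in time $t=O(b_k^{-31})$, that is, in slow time $O(b_k^7)$. By \eqref{X}, the path of $X$ has length $O(b_k^2)$. By \eqref{Y}, $Y$ changes by $b_k^{-3}(b_k-b)X_1+O(b_k)$, and its path has bounded length. At the end, $b_k-b=2b_k^3$, so $|Y-\epsilon|\le\frac1{10}$.

\emph{The rest.} Now $b'=-\frac1{10}b_k^3(1+O(b_k))$, so this phase lasts for slow time $10+O(b_k)$. We reset $\tau$ to $0$ at its start. By \eqref{Y} and \eqref{valley}, $|Y-\epsilon|'\le-b_k^{-6}|Y-\epsilon|+Cb_k^{-2}$, whence
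\[
|Y-\epsilon|\le\tfrac1{10}\exp(-\tau b_k^{-6})+Cb_k^4 .
\]
Thus \eqref{X} reads $X'=-(X_1+\epsilon,2X_2+2\epsilon)$ up to an error that is $O(b_k)$ in $L^1(\mathrm d\tau)$. Consequently,
\[
X=-\epsilon\,(1-K_1\mathrm e^{-\tau},\,1-K_2\mathrm e^{-2\tau})+O(b_k)\quad\text{in }W^{1,1}(\mathrm d\tau),\qquad|K_i-2|\le\tfrac1{50}.
\]
This proves \eqref{ind} for $k+1$.

\emph{The rotation.} Along the model path with $0\le\tau<\infty$, we compute
\[
\int(X_1\mathrm dX_2-X_2\mathrm dX_1)=K_2-K_1-\tfrac13K_1K_2 ,
\]
which is within $\frac1{10}$ of $-\frac43$. The part $\tau\ge10$ contributes less than $10^{-3}$. So the integral $\mathcal I_k$ of this form over the $k$-th burst and rest lies in $[-2,-1]$. We have the exact identity
\[
\xi_1\mathrm d\xi_2-\xi_2\mathrm d\xi_1=b^2(X_1\mathrm dX_2-X_2\mathrm dX_1).
\]
During the $k$-th stage, the path of $Y$ has length $O(b_k^{-2})$, so the path of $\xi$ has length $O(b_k)$. The stage lasts for a time $t\asymp b_k^{-38}$. By \eqref{angle} and Lemma \ref{Lflat}(iii), the increment of $\vartheta-S(\xi)$ over this stage is
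\[
\varkappa\,\mathcal I_kb_k^2+O(b_k^3).
\]

Now start from \eqref{ind} at a large index $k_0$. By induction, the solution exists for all $t\ge0$ and $p(t)\to0$. Since $\sum b_k^2=\infty$, the continuous function $\vartheta(t)$ is unbounded, while $\hat w(t)\to w_*$. Hence $\omega$ consists of all the rotations of $w_*=(0,\psi_*)$. This equilibrium is not radial, because $\partial_\vartheta\psi_*=\TT_0(0)\ne0$.

The $k$-th stage lasts for a time $\asymp k^{19}$, so $\rho=b\asymp t^{-1/40}$. Finally, \eqref{sigma} and \eqref{angle} give $\|g\|_{L^\infty}\le\sigma(b)+Cb^{47}\le C|\dot b|$. This is integrable in time, so \eqref{old1} holds. \qed

\end{document}
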